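\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\leftline{\large\bf IDENTIFYING A PHYLOGENY UNDER UNKNOWN RATE VARIATION:}
\leftline{\large\bf HOW MANY TAXA ARE NEEDED?}
\vspace{.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT. When the sites of a sequence evolve at rates drawn from an unknown distribution, different trees can generate exactly the same data distribution. Sufficiently large trees are known to escape this difficulty, but the required size has remained undetermined. In this article we find it for the two-state symmetric model, allowing the competing tree, edge lengths and rate distribution to be arbitrary. Suppose that all edges are bounded above, that pendant edges are bounded below, and that internal edges have length at least $f$. For generic edge lengths, a number of taxa of order $\log\log(1/f)$ is sufficient for every nonzero rate distribution, and it is necessary for the gamma and other common distributions. For gamma rates, $\{\log(1/f)\}^{1+o(1)}$ taxa are necessary and sufficient to identify the tree at all edge lengths, and the edge lengths at which an $n$-taxon tree is not identifiable have relative volume $\exp(-2^{n+o(n)})$. The $\log\log(1/f)$ threshold also holds for Kimura's three-parameter model.}

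\section{Introduction}\label{sec:intro}

Most phylogenetic analyses allow the speed of evolution to differ among the sites of an alignment. In the rates-across-sites model, each site receives a random rate that multiplies every edge length of a common tree. The rate distribution is usually taken to be gamma. This choice is made largely for convenience, so it is important to know whether the data determine the tree without it.

Identifiability is well understood when the rate distribution has finitely many parameters. \citet{AAR} and \citet{WuSusko} treated gamma rates, and \citet{ChaiHousworth} added invariable sites. \citet{RhodesSullivant} proved generic identifiability of mixtures whose number of classes may be exponential in the number of taxa; see also \citet{KagySullivant}. None of these results excludes a competitor with an unrestricted rate distribution. For the Jukes--Cantor and Kimura two-parameter models, such competitors are excluded by linear invariants \citep{Lake}. The two-state symmetric model and Kimura's three-parameter model have no such invariants \citep{StefankovicVigoda}, and these are the models that we study.

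\citet{SSH} showed that, with an unrestricted rate distribution, every tree can generate the same distribution of site patterns. \citet{EvansWarnow} found a similar failure for edge lengths. The closest positive result is due to \citet{MosselRoch}, who pointed out that such examples need not be typical. They considered trees with all edge lengths in $[f,g]$ and rate distributions with mean one and limited mass near zero. They proved that two such models with different trees are distinguishable once the number of taxa exceeds some $n_0$, and they gave an efficient reconstruction algorithm. They left $n_0$ undetermined. Their argument uses a family of pairs of taxa whose guaranteed size is $2^{-C/f}n$, so the value of $n_0$ that it provides is at least exponential in $1/f$. Two questions thus remain. How many taxa are really needed to resolve a short edge? And how common are the non-identifiable trees?

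We answer both. For generic edge lengths the required number of taxa is of order $\log\log(1/f)$, where $f$ bounds the internal edges from below. For gamma rates the worst case requires $\{\log(1/f)\}^{1+o(1)}$ taxa, and the non-identifiable edge lengths form a set of positive but doubly exponentially small volume. Our positive results need no moment of the true rate distribution and no assumption at all on the competitor.

The reason is that the site patterns reveal the Laplace transform of the rate distribution at $2^{n-1}$ unknown points, each a sum of edge lengths. Distant parts of the tree translate these points by common amounts. If two models fit the same data, the analytic function that converts one set of points into the other must respect a great many translations, and this forces it to be almost affine. Edge-disjoint paths were used for other purposes by \citet{SteelSzekely} and \citet{MosselRoch}. We need paths that are disjoint in two unrelated trees at once, and we obtain them from cycles in the display graph of \citet{BryantLagergren}.

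Section \ref{sec:id} introduces the model and states the positive results. Section \ref{sec:nonid} gives the lower bounds. Section \ref{sec:taxa} combines the two and applies them to gamma rates and to Kimura's model. Section \ref{sec:con} discusses limitations, and Section \ref{sec:proofs} contains the proofs.

\section{Tree identification}\label{sec:id}

Let $T$ be an unrooted binary tree with leaves $1,\dots,n$, $n\ge4$, and edge lengths $t=(t_e)$. A site draws a rate $r$ from a distribution $\mu$ on $[0,\infty)$. Given $r$, one vertex receives a uniform state in $\{-1,1\}$, and the state changes across each edge $e$ independently with probability $(1-e^{-rt_e})/2$. Only the leaf states $\sigma_1,\dots,\sigma_n$ are observed.

Let $Z$ be the set of subsets of leaves of even size. It is a group of order $2^{n-1}$ under symmetric difference, which we write as $+$. A split $A|A^c$ of the leaves defines the character $\chi_A(z)=(-1)^{|z\cap A|}$ on $Z$. Write $\chi_e$ for the character of the split induced by the edge $e$, and define
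\begin{equation}\label{eq:ell}
\ell(z)=\sum_e t_e\,\frac{1-\chi_e(z)}2,\qquad M(x)=\int e^{-rx}\,d\mu(r).
\end{equation}
Thus $\ell(z)$ is the total length of the edge-disjoint paths that pair up the leaves in $z$. The product of the states in $z$ is the product of the sign changes along these paths, which gives the familiar formula \citep{HendyPenny,SSH}
\begin{equation}\label{eq:moments}
E\prod_{l\in z}\sigma_l=M\{\ell(z)\},\qquad z\in Z.
\end{equation}
Products over sets of odd size have mean zero. Hence (\ref{eq:moments}) determines the distribution of the data.

A \emph{competitor} is any tree $\tilde T$ on the same leaves, with any nonnegative edge lengths $\tilde t$ and any rate distribution $\tilde\mu$, that generates the same distribution. We use a tilde for all of its quantities. For a split $A$, let $t_A$ be the length of the corresponding edge of $T$, and put $t_A=0$ if there is none. We say that $T$ is \emph{identifiable at $t$} if the edges of positive length of every competitor induce exactly the splits of $T$. Since a common scale can be moved between lengths and rates, we measure the ambiguity in $t$ by
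\[
d(t)=\sup_{\text{competitors}}\ \inf_{\alpha>0}\ \max_A\,|\tilde t_A/\alpha-t_A|.
\]
If $d(t)$ is smaller than the shortest edge of $T$, then every competitor contains all splits of $T$. As $T$ is binary, it is then identifiable at $t$.

For $x>0$ put
\[
D(x)=-M'(x)=\int re^{-rx}\,d\mu(r),\qquad \kappa(x)=-D'(x)/D(x).
\]
The function $\log D$ is convex, so $\kappa$ is nonincreasing. We use the following conditions, with fixed constants $0<h<g$ and $R$.
\begin{enumerate}
\item[] {\em Condition 1.} The pendant edges of $T$ have lengths in $[h,g]$ and the internal edges have lengths in $(0,g]$.
\item[] {\em Condition 2.} The distribution $\mu$ is not concentrated at zero, and $\kappa(1)\le R$.
\item[] {\em Condition 3.} On some interval $[r_1,r_2]$ with $0<r_1<r_2$, the measure $\mu$ dominates a positive multiple of Lebesgue measure.
\end{enumerate}

Condition 1 allows arbitrarily short internal edges. We write $\Theta_T$ for the box that it defines, and measure volume relative to that of $\Theta_T$. Every $\mu$ not concentrated at zero satisfies Condition 2 for some $R$, whose only role is to make the constants uniform. The assumptions of \citet{MosselRoch} keep a fixed mass in a fixed compact subset of $(0,\infty)$, and therefore bound $\kappa(1)$. Condition 3 is used only for the lower bounds. All three conditions concern the true model alone.

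In the next two theorems, ``large $n$'' means that $n$ exceeds a constant depending only on $h$, $g$ and $R$.

\begin{thm}\label{thm:all}
Suppose Conditions 1--2 hold. Put $\kappa_n=\kappa(hn/4)$ and $N_n=\min\{n,(n/\kappa_n)^{1/2}\}$. For large $n$, every binary tree $T$ and every $t\in\Theta_T$ satisfy
\[
d(t)\le\exp(-N_n/\log^6n).
\]
\end{thm}

For large $n$ we have $N_n\ge(n/R)^{1/2}$. Taking $h=f$ recovers the identifiability theorem of \citet{MosselRoch} for two states, now against unrestricted competitors. The bound improves by a further exponential when the numbers $\ell(z)$ have no ties.

\begin{thm}\label{thm:gen}
Suppose Conditions 1--2 hold. For large $n$ and every binary tree $T$, the following statements are true.

(1) If $\ell$ is one-to-one on $Z$, then $d(t)\le\exp(-2^{n/6-\log^4n})$.

(2) Outside a subset of $\Theta_T$ of relative volume at most $\exp(-2^{n-\log^4n})$, we have $d(t)\le\exp(-2^{n-\log^4n})$.
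\end{thm}

The hypothesis of part (1) excludes only finitely many hyperplanes, because $\ell(z)-\ell(z')$ involves the pendant length of each leaf in $z+z'$. Neither exceptional set depends on $\mu$.

\section{Non-identifiable edge lengths}\label{sec:nonid}

The lower bounds come from changing the tree slightly and correcting the rate distribution, as in the qualitative constructions of \citet{SSH} and \citet{EvansWarnow}. Here the true $\mu$ is prescribed, and the size of the permissible change is made explicit. In this section $C$ depends only on $h$, $g$ and $\mu$.

\subsection{The worst case}

\begin{proposition}\label{prop:all}
Suppose Condition 3 holds. Let $T$ be any binary tree with $n\ge4$ leaves, and let $0<f\le\exp(-Cn\log n)$. Then $T$ is not identifiable at some $t\in\Theta_T$ whose shortest edge has length $f$.
\end{proposition}

The example has many equal edges, so that $\ell$ takes only $O(n)$ values. It shows that the hypothesis of Theorem \ref{thm:gen}(1) cannot be dropped.

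\subsection{Sets of positive volume}

\begin{proposition}\label{prop:gen}
Suppose Condition 3 holds. Let $T$ be any binary tree with $n\ge4$ leaves. Fix internal lengths in $(0,g]$, one of which is at most $\exp(-Cn2^n)$. Then $T$ is not identifiable for a set of pendant lengths that fills at least half of $[h,g]^n$.
\end{proposition}

Consequently, no number of taxa makes the tree generically identifiable on all of $\Theta_T$. A lower bound on the internal edges is unavoidable.

\section{The number of taxa}\label{sec:taxa}

Fix $h$, $g$ and $\mu$. Let $\Theta_T(f)$ be the part of $\Theta_T$ in which all internal edges are at least $f$. Let $n_{\rm all}(f)$ be the least $n_0$ such that every binary tree with at least $n_0$ leaves is identifiable at every point of $\Theta_T(f)$. Define $n_{\rm gen}(f)$ in the same way with ``almost every point''. Let $v(T)$ be the relative outer volume of the set of $t\in\Theta_T$ at which $T$ is not identifiable.

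\begin{cor}\label{cor}
Suppose Conditions 1--3 hold. As $f\to0$,
\begin{gather}
\{1-o(1)\}\log_2\log(1/f)\le n_{\rm gen}(f)\le\{6+o(1)\}\log_2\log(1/f),\label{eq:ngen}\\
\{\log(1/f)\}^{1-o(1)}\le n_{\rm all}(f)\le\{\log(1/f)\}^{2+o(1)}.\label{eq:nall}
\end{gather}
If $\kappa(x)=O(1/x)$ as $x\to\infty$, then $n_{\rm all}(f)=\{\log(1/f)\}^{1+o(1)}$. As $n\to\infty$, uniformly over binary trees,
\begin{equation}\label{eq:vol}
v(T)=\exp(-2^{n+o(n)}).
\end{equation}
The upper bounds do not require Condition 3.
\end{cor}

Indeed, (\ref{eq:ngen}) follows from Theorem \ref{thm:gen}(1) and Proposition \ref{prop:gen}. The statements on $n_{\rm all}$ follow from Theorem \ref{thm:all} and Proposition \ref{prop:all}. The lower bound in (\ref{eq:vol}) is Proposition \ref{prop:gen}. The upper bound follows from Theorem \ref{thm:gen}(2), since the lengths with some edge at most $\varepsilon<h$ have relative volume at most $n\varepsilon/g$.

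\subsection{Gamma rates}

Let $\mu$ be a gamma distribution with shape $a$ and rate $\theta$, possibly mixed with an atom at zero. Then $\kappa(x)=(a+1)/(\theta+x)$, and every part of Corollary \ref{cor} applies. An analyst who knows that the rates are gamma can identify the tree with a fixed number of taxa in the settings of \citet{AAR}. Without that knowledge, the number must grow as $f\to0$, but for generic lengths it grows only like $\log\log(1/f)$.

\subsection{Kimura's three-parameter model}

Let the states form the group $G=\mathbb Z_2^2$, and let a substitution add $\gamma\ne0$ at rate $q_\gamma>0$. Put $\lambda(\xi)=2\sum_{\langle\xi,\gamma\rangle=1}q_\gamma$. The nonzero Fourier coefficients of the leaf distribution are
\[
M\Bigl\{\sum_et_e\lambda(z_e)\Bigr\},\qquad z\in G^n,\quad \sum_lz_l=0,
\]
where $z_e$ is the sum of the $z_l$ on one side of $e$.

Fix $\xi\ne0$ and recode the state $\gamma$ as $(-1)^{\langle\xi,\gamma\rangle}$. This gives the two-state model with the same lengths and with rates $\lambda(\xi)r$, and it does the same to any competitor. Hence Theorems \ref{thm:all} and \ref{thm:gen} hold for this model, even when the $q_\gamma$ are unknown. If the three $q_\gamma$ are distinct, Proposition \ref{prop:gen} holds with $\exp(-Cn4^n)$ in place of $\exp(-Cn2^n)$, where $C$ may now depend on $q$; see the end of Section \ref{sec:proofs}. Under Condition 3, $n_{\rm gen}(f)$ is then again of order $\log\log(1/f)$.

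\section{Concluding remarks}\label{sec:con}

The obstruction found by \citet{SSH} occurs on a set of positive volume for every number of taxa, even when the true rates are gamma. This set shrinks doubly exponentially as taxa are added, and (\ref{eq:vol}) gives its exponent to first order.

Our results are asymptotic, and the constants have not been optimized. They concern the exact distribution of site patterns, so they do not give the number of sites needed for estimation. The leading constant in (\ref{eq:ngen}) remains between 1 and 6, and the exponent in (\ref{eq:nall}) remains between 1 and 2 for general $\mu$.

We have also kept the pendant edges bounded away from zero. Finally, the proofs use the group structure behind (\ref{eq:moments}), and they do not cover a general time-reversible substitution model.

\section{Proofs of technical results}\label{sec:proofs}

Until Lemma \ref{lem:interp} we assume Conditions 1--2, fix a competitor, and take $n$ large. The constants $c,C$ depend only on $h,g,R$ and may change from line to line. Adding edges of length zero, we may assume that $\tilde T$ is binary.

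By (\ref{eq:moments}), $M\{\ell(z)\}=\tilde M\{\tilde\ell(z)\}$ for all $z\in Z$. In particular $\tilde\mu$ is not concentrated at zero, so both transforms are strictly decreasing. The function $\psi=\tilde M^{-1}\circ M$ is defined and strictly increasing on $[0,\max\ell]$, and
\begin{equation}\label{eq:psi}
\tilde\ell(z)=\psi\{\ell(z)\},\qquad z\in Z.
\end{equation}
We show that $\psi$ is nearly affine on one interval, and that this suffices to bound $d(t)$.

\subsection{Technical lemmas}

\begin{lem}\label{lem:char}
In a binary tree on $n$ leaves, the following hold.

(1) Distinct edges have distinct nontrivial characters. The characters of four distinct edges have trivial product only if these are the four edges adjacent to an internal edge.

(2) The edges can be divided into two classes of size at most $n$ such that, for $z$ uniform on $Z$, the $\chi_e(z)$ within each class are independent uniform signs.
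\end{lem}

\begin{proof}
Let $\mathcal F$ be a nonempty set of edges. Give the vertices two colours so that the colour changes exactly across $\mathcal F$. Then $\prod_{e\in\mathcal F}\chi_e=\chi_A$, where $A$ is the set of leaves of one colour. This character is trivial only if all leaves have the same colour. In that case $\mathcal F$ is the edge boundary of a nonempty set of internal vertices. A component of this set with $j$ vertices contributes $j+2$ edges to $\mathcal F$, which proves (1).

Now root the tree at a leaf. A deepest vertex of the set has both of its child edges in $\mathcal F$. Place the two child edges of every internal vertex in different classes, and add the root edge to either class. No nonempty subset of a class then has trivial product, which proves (2).
\end{proof}

Let $\Gamma$ be the display graph, obtained by identifying each leaf of $T$ with the same leaf of $\tilde T$.

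\begin{lem}\label{lem:cycles}
There is an absolute constant $c_*>0$ such that $\Gamma$ contains $m=\lfloor c_*n/\log n\rfloor$ vertex-disjoint cycles, each with at most $4n/m$ edges.
\end{lem}

\begin{proof}
The theorem of \citet{ErdosPosa} states that, for an absolute constant $c_0$ and every $k\ge2$, a graph has either $k$ vertex-disjoint cycles or a set of at most $c_0k\log k$ vertices meeting all cycles. The connected graph $\Gamma$ has $3n-4$ vertices and $4n-6$ edges, so its cycle space has dimension $n-1$. Its degrees are at most three, so deleting a vertex lowers this dimension by at most two. For small $c_*$ there are therefore $2m$ disjoint cycles. They have fewer than $4n$ edges in total, and we keep the $m$ shortest.
\end{proof}

For $z\in Z$, let $\mathcal E(z)$ be the set of edges $e$ of $\Gamma$ with $\chi_e(z)=-1$. In each of the two trees, this is the unique edge set whose vertices of odd degree are the leaves in $z$. Hence the cycles of Lemma \ref{lem:cycles} are $\mathcal E(w_1),\dots,\mathcal E(w_m)$, where $w_j$ is the nonempty set of leaves on the $j$th cycle. Put $U=4gn/m$, which is of order $\log n$. Then $h\le\ell(w_j)\le U$, and
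\[
\Delta_j(z):=\ell(z+w_j)-\ell(z)=\sum_{e\in T\cap\mathcal E(w_j)}t_e\chi_e(z),\qquad|\Delta_j(z)|\le U.
\]
If $\mathcal E(v)$ and $\mathcal E(w)$ are disjoint, then (\ref{eq:ell}) gives
\begin{equation}\label{eq:add}
\ell(z+v+w)-\ell(z+w)=\ell(z+v)-\ell(z),\qquad z\in Z,
\end{equation}
and the same identity holds for $\tilde\ell$.

Let $\Lambda=\sum_et_e\ge hn$. Call $z$ \emph{central} if $|\ell(z)-\Lambda/2|\le hm/20$. A central $z$ has $\ell(z)\ge hn/4$. By Lemma \ref{lem:char}(2) and Hoeffding's inequality, for $z$ uniform on $Z$,
\begin{equation}\label{eq:central}
P(z\text{ is not central})\le4\exp(-cn/\log^2n).
\end{equation}

\begin{lem}\label{lem:edges}
Suppose that $|x_*-\Lambda/2|\le hm/10$ and that, for some $\alpha>0$ and $\beta$,
\[
|\psi(x)/\alpha-x-\beta|\le\varepsilon\qquad\text{for }|x-x_*|\le2U.
\]
Then $\max_A|\tilde t_A/\alpha-t_A|\le Cn\varepsilon$.
\end{lem}

\begin{proof}
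Put $\delta=\tilde\ell/\alpha-\ell-\beta$, and let $z$ be uniform on $Z$. We first show that $|\delta(z)|\le(2m+1)\varepsilon$ with probability $1-o(1)$.

Choose a pendant edge $e_j$ of $T$ on the $j$th cycle. Then
\[
\sum_j|\Delta_j(z)|\ge\sum_j\chi_{e_j}(z)\Delta_j(z)\ge hm+Y,\qquad
Y=\sum_j\ \sum_{e\in T\cap\mathcal E(w_j),\,e\ne e_j}t_e\chi_e\chi_{e_j}.
\]
The sum $Y$ has at most $2n$ terms, each a multiple of a nontrivial character. By Lemma \ref{lem:char}(1), only $O(n)$ pairs of terms have the same character. Thus $EY^2\le Cn=o(m^2)$. By Chebyshev's inequality and (\ref{eq:central}), the following event $\Omega$ has probability $1-o(1)$: both $z$ and $z+w_1+\dots+w_m$ are central, and $\sum_j|\Delta_j(z)|\ge hm/2$.

Fix $z\in\Omega$. By (\ref{eq:add}), the values of $\ell$ on the coset $z+\langle w_1,\dots,w_m\rangle$ are $\ell(z)$ plus the subset sums of the $\Delta_j(z)$. Their minimum and maximum differ by at least $hm/2$, and the midpoint of the two is within $hm/20$ of $\Lambda/2$. They therefore lie on opposite sides of $x_*$. We can pass from one to the other in steps of size at most $U$, so the coset contains some $z'$ with $|\ell(z')-x_*|\le U$. By (\ref{eq:psi}), $|\delta|\le\varepsilon$ at $z'$ and at every $z'+w_j$. By (\ref{eq:add}), $\delta(z)-\delta(z')$ is a sum of at most $m$ of the differences $\delta(z'+w_j)-\delta(z')$. This proves the claim.

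Next, (\ref{eq:ell}) gives
\[
\delta=\text{constant}-\tfrac12\sum_A(\tilde t_A/\alpha-t_A)\chi_A .
\]
By Lemma \ref{lem:char}(2), the last sum divides into four sums of independent signs, with no character repeated. Each of these has $L^4$ norm at most $3^{1/4}$ times its $L^2$ norm. Hence $\|\delta\|_4\le3^{1/4}\sqrt5\,\|\delta\|_2\le3\|\delta\|_2$. The Cauchy--Schwarz inequality now yields
\[
\|\delta\|_2^2\le(2m+1)^2\varepsilon^2+9\|\delta\|_2^2\,P(\Omega^c)^{1/2}.
\]
Thus $\|\delta\|_2\le Cn\varepsilon$, and Parseval's identity completes the proof.
\end{proof}

We next construct translations of comparable size in both models. Group the $w_j$ greedily into sums $b$ with $U\le\ell(b)\le2U$, and call these sums \emph{blocks}. Each block uses $O(\log n)$ cycles and $O(\log^2n)$ edges of $\Gamma$, and there are at least $cn/\log^2n$ blocks.

Given an integer $K\le n/\log^5n$, choose $K+3$ blocks and name them $a_0,a,a',b_1,\dots,b_K$ in nondecreasing order of $\ell$. Any block $b$ satisfies $\ell(b)\le\ell(a_0+a)$. By (\ref{eq:psi}), it follows that $\tilde\ell(b)\le\tilde\ell(a_0)+\tilde\ell(a)\le2\tilde\ell(a)$. Rescale the lengths and rates of the competitor so that $\tilde\ell(a)=U$. Then both $\ell$ and $\tilde\ell$ take values in $[U,2U]$ on $a,a',b_1,\dots,b_K$.

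Let $p=O(K\log^2n)$ be the number of edges used by these $K+2$ blocks, and let $V$ be the subgroup of those $z$ for which $\mathcal E(z)$ avoids all of these edges. Then $|V|\ge2^{n-1-p}$. Since $p=O(n/\log^3n)$, (\ref{eq:central}) shows that at least half of $V$ is central. For $z_0\in V$ put
\[
x_j=\ell(z_0+b_1+\dots+b_j),\qquad y_j=\tilde\ell(z_0+b_1+\dots+b_j)=\psi(x_j),\qquad0\le j\le K.
\]
Both sequences increase in steps that lie in $[U,2U]$. With $u=\ell(a)$ and $\tilde u=\tilde\ell(a)$, we have
\begin{equation}\label{eq:shift}
x_j+u\le x_{j+1}\quad(j<K),\qquad\psi(x_j+u)=\psi(x_j)+\tilde u\quad(j\le K).
\end{equation}

\begin{lem}\label{lem:window}
Let $z_0\in V$ be central. Let $k\ge16$ be an integer with $K\ge C_1k(1+kU\kappa_n)$, where $C_1$ is a sufficiently large absolute constant. Then there is an index $J\le K-k$ with the following properties. The point $x_*=x_J$ satisfies $|x_*-\Lambda/2|\le hm/10$, the function $\psi$ extends analytically to the disc $|x-x_*|\le\rho:=kU/2$, and on this disc
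\[
|\psi'(x)-\alpha_0|\le\alpha_0/8\qquad\text{for some }\alpha_0>0.
\]
\end{lem}

\begin{proof}
The location of $x_*$ is automatic, because $2KU=o(m)$. The rest of the proof has three steps.

{\em Step 1: choice of $J$.} By (\ref{eq:shift}),
\[
\int_0^uD(x_j+s)\,ds=\int_0^{\tilde u}\tilde D(y_j+s)\,ds,\qquad j=0,1.
\]
Divide the equation for $j=0$ by the one for $j=1$. The left ratio is at most $\exp(2U\kappa_n)$, since $x_0\ge hn/4$. The right ratio is at least $\exp\{U\tilde\kappa(y_2)\}$, since $y_1+\tilde u\le y_2$. Hence $\tilde\kappa(y_2)\le2\kappa_n$.

The nonnegative sequence $\kappa(x_j)+\tilde\kappa(y_j)$, $j\ge2$, is therefore nonincreasing and at most $3\kappa_n$. Divide the indices into consecutive runs of $800k$ steps, and put $W=400kU$. For large $C_1$, the sequence falls by at most $10^{-3}/W$ over some run. Let $J$ be the middle index of this run. Then $\kappa$ on $[x_J-W,x_J+W]$ and $\tilde\kappa$ on $[y_J-W,y_J+W]$ each vary by at most $10^{-3}/W$, and both intervals lie in $(0,\infty)$.

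{\em Step 2: a nearly linear coordinate.} Write $\bar\kappa=\kappa(x_J)$. Let $E_*$ denote expectation under the probability measure proportional to $re^{-rx_J}d\mu(r)$, so that $E_*r=\bar\kappa$. Then
\[
D(x_J+\zeta)=D(x_J)e^{-\bar\kappa\zeta}H(\zeta),\qquad H(\zeta)=E_*e^{-\zeta(r-\bar\kappa)}.
\]
Step 1 gives $\log H(\pm W)\le10^{-3}$. For $s\ge0$ we have $e^s-1-s\le2(\cosh s-1)$. It follows that, for complex $|\zeta|\le W$,
\[
|H(\zeta)-1|\le2E_*[\cosh\{W(r-\bar\kappa)\}-1]\le0.01 .
\]
Put $L=x_{J+200k}-x_J$, which lies in $[200kU,W]$, and define
\[
Q(x)=M(x)-M(x_J+L),\qquad I=\int_0^Le^{-\bar\kappa s}\,ds.
\]
For $|\zeta|\le L/100$, integration along a straight segment gives
\[
\frac{Q(x_J+\zeta)}{D(x_J+\zeta)}=\int_\zeta^Le^{-\bar\kappa(s-\zeta)}\frac{H(s)}{H(\zeta)}\,ds .
\]
Replacing $H(s)/H(\zeta)$ by one changes this integral by at most $(0.02/0.99)(1.01/0.99)I$. The resulting integral is $\int_0^{L-\zeta}e^{-\bar\kappa s}ds$. It differs from $I$ by at most $0.01Le^{-0.99\bar\kappa L}$, which is at most $0.01I$ because $I\ge Le^{-\bar\kappa L/2}$. Hence $|Q/D-I|\le0.04I$. The function $F(x)=-\log\{Q(x)/Q(x_J)\}$ is thus analytic, has derivative $D/Q$, and satisfies
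\begin{equation}\label{eq:F}
F(x_J)=0,\qquad|IF'(x)-1|\le0.05\quad\text{for }|x-x_J|\le2kU.
\end{equation}
The same construction for the competitor, with $\tilde L=y_{J+200k}-y_J$, gives $\tilde F$ and $\tilde I$ satisfying (\ref{eq:F}) around $y_J$. Since $M(x_j)=\tilde M(y_j)$ for all $j$, the equation $\tilde F(y)=F(x)$ implies $\tilde M(y)=M(x)$. Moreover $F(x_{J+k})=\tilde F(y_{J+k})$.

{\em Step 3: inversion.} Put $w=x_{J+k}-x_J$ and $\tilde w=y_{J+k}-y_J$. Both lie in $[kU,2kU]$, and (\ref{eq:F}) gives $0.95w/I\le1.05\tilde w/\tilde I$. For $|x-x_J|\le\rho\le w/2$ we obtain
\[
|F(x)|\le0.525\,w/I<0.6\,\tilde w/\tilde I .
\]
On the circle $|y-y_J|=\tilde w$, we have $|\tilde F(y)-(y-y_J)/\tilde I|\le0.05\tilde w/\tilde I$. By Rouch\'e's theorem, $\tilde F(y)=F(x)$ has exactly one solution inside this circle. The solution is analytic in $x$. It is real for real $x$, and so it then equals $\psi(x)$. Finally $\psi'=F'/\tilde F'(\psi)$, and (\ref{eq:F}) gives the required bound with $\alpha_0=\tilde I/I$.
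\end{proof}

We shall use the following standard fact. Suppose that a function is analytic and bounded by $B$ on a closed disc, and has $N$ distinct zeros in the concentric disc of one quarter the radius. Then
\begin{equation}\label{eq:blaschke}
\text{its modulus on the smaller disc is at most }2^{-N}B.
\end{equation}
To see this, divide by the $N$ Blaschke factors and apply the maximum principle. Each factor has modulus at most $8/17$ on the smaller disc.

\begin{lem}\label{lem:rolle}
In the setting of Lemma \ref{lem:window}, suppose that there are $N\ge1$ disjoint open intervals within distance $\rho/4$ of $x_*$, all of the same length, over each of which $\psi$ increases by the same amount. Then $\max_A|\tilde t_A/\alpha-t_A|\le CnU2^{-N}$ for some $\alpha>0$.
\end{lem}

\begin{proof}
Let $\alpha$ be the common difference quotient. By the mean value theorem, $\psi'-\alpha$ has a zero in each interval. Hence $|\alpha-\alpha_0|\le\alpha_0/8$, and $|\psi'-\alpha|\le\alpha_0/4\le\alpha$ on the whole disc. By (\ref{eq:blaschke}), $|\psi'-\alpha|\le\alpha2^{-N}$ for $|x-x_*|\le\rho/4$. Since $\rho/4\ge2U$, integration verifies the hypothesis of Lemma \ref{lem:edges} with $\varepsilon=2U2^{-N}$.
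\end{proof}

The last lemma serves the lower bounds. It is a standard construction of functions biorthogonal to exponentials.

\begin{lem}\label{lem:interp}
Suppose Condition 3 holds, and let $L_0\ge1$. There is a constant $C=C(\mu,L_0)$ with the following property. Let $(x_j,y_j)$ be at most $N$ pairs, one equal to $(0,0)$ and the others in $[1/L_0,L_0N]^2$. Suppose that, for some $0<\eta\le1$,
\[
|y_i-y_j|\ge\eta\quad(i\ne j),\qquad|x_j-y_j|\le\{\eta/(CN)\}^N.
\]
Then some probability distribution $\tilde\mu$ on $[0,\infty)$ satisfies $\tilde M(y_j)=M(x_j)$ for all $j$.
\end{lem}

\begin{proof}
On $[r_1,r_2]$ define
\[
\varphi(r)=\{(r-r_1)(r_2-r)\}^N,\qquad\omega_j=\prod_{i\ne j}\Bigl(\frac d{dr}-y_i\Bigr)\varphi.
\]
Since $\varphi$ vanishes to order $N$ at both ends, integration by parts gives
\[
\int_{r_1}^{r_2}e^{-ry}\omega_j(r)\,dr=\prod_{i\ne j}(y-y_i)\int_{r_1}^{r_2}e^{-ry}\varphi(r)\,dr.
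\]
This is zero at $y=y_i$ for $i\ne j$. At $y=y_j$ it is a number $c_j$ with $|c_j|\ge(\eta/C_2)^N$, where $C_2$ depends only on $\mu$ and $L_0$. Cauchy's estimates give $|\varphi^{(l)}|\le N^lC_2^N$ for $l\le N$, after enlarging $C_2$. After a further enlargement, $|\omega_j|\le(C_2N)^N$.

Put $\omega=\sum_j\{M(x_j)-M(y_j)\}\omega_j/c_j$, extended by zero outside $[r_1,r_2]$. Since $|M'|\le L_0$ on $[1/L_0,\infty)$, we have $|\omega|\le L_0N(C_2^2/C)^N$. For large $C$, Condition 3 therefore makes $d\tilde\mu=d\mu+\omega\,dr$ a nonnegative measure. It has the required Laplace transform at every $y_j$. The pair $(0,0)$ shows that its total mass is one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

Take $K=\lfloor n/\log^5n\rfloor$ and $k=\lfloor cN_n/\log^5n\rfloor$. For small $c$ these integers satisfy the hypotheses of Lemma \ref{lem:window}, which we apply to any central $z_0\in V$.

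Consider the intervals $(x_j,x_j+u)$ for $J\le j<J+\lfloor k/16\rfloor$. By (\ref{eq:shift}) they are disjoint, and $\psi$ increases by $\tilde u$ over each. They lie within $kU/8=\rho/4$ of $x_*$. Lemma \ref{lem:rolle} gives
\[
\max_A|\tilde t_A/\alpha-t_A|\le CnU2^{-\lfloor k/16\rfloor}.
\]
The right side does not depend on the competitor. Since $N_n\ge c\sqrt n$, it is at most $\exp(-N_n/\log^6n)$ for large $n$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:gen}}

In both parts take $k=1000$ and $K=\lceil C_1k(1+kUR)\rceil$. Then $K=O(\log n)$, $p=O(\log^3n)$ and $\rho=500U$. Adding $b_1+\dots+b_J$ translates $(\ell,\tilde\ell)$ by the same vector for every element of $V$.

\medskip
{\em Part (1).} Every binary tree has an edge with at least $n/3$ leaves on each side. Let $A|A^c$ and $B|B^c$ be such splits of $T$ and $\tilde T$. If one of $A\cap B$ and $A^c\cap B^c$ has fewer than $n/6$ elements, then both $A\cap B^c$ and $A^c\cap B$ have more than $n/6$. Thus there are two sets $S_1,S_2$, each with at least $n/6$ leaves, that are separated by an edge in both trees.

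Let $V_i=\{v\in V:v\subset S_i\}$. Then $|V_i|\ge2^{n/6-1-p}$, and $\mathcal E(v_1)\cap\mathcal E(v_2)=\emptyset$ for $v_1\in V_1$ and $v_2\in V_2$. Some coset $z_1+V_1+V_2$ in $V$ has at least half of its elements central. On it, (\ref{eq:add}) gives
\[
\ell(z_1+v_1+v_2)=\ell(z_1)+\phi(v_1)+\phi(v_2),\qquad\phi(v)=\ell(z_1+v)-\ell(z_1).
\]
Divide each $V_i$ into $O(n)$ classes according to the integer part of $\phi$. There are classes $\mathcal A_i\subset V_i$ for which $z_1+\mathcal A_1+\mathcal A_2$ contains at least $|V_1||V_2|/(Cn^2)$ central elements. In particular,
\[
|\mathcal A_i|\ge|V_i|/(Cn^2)\ge2^{n/6-C\log^3n},\qquad i=1,2.
\]
Apply Lemma \ref{lem:window} to one of these central elements, and put $z_2=z_1+b_1+\dots+b_J$. All values of $\ell$ on $z_2+\mathcal A_1+\mathcal A_2$ are then within $2$ of $x_*$.

The function $\phi$ is one-to-one by hypothesis. Let $u_0>0$ be the smallest gap between two values of $\phi$ on the same class $\mathcal A_i$. By symmetry, assume that $u_0=\phi(v')-\phi(v)$ with $v,v'\in\mathcal A_2$. The intervals
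\[
\bigl(\ell(z_2+v_1+v),\ \ell(z_2+v_1+v')\bigr),\qquad v_1\in\mathcal A_1,
\]
all have length $u_0$, and they are disjoint by the minimality of $u_0$. By (\ref{eq:psi}) and (\ref{eq:add}), $\psi$ increases by the same amount over each. Lemma \ref{lem:rolle} with $N=|\mathcal A_1|$ proves part (1).

\medskip
{\em Part (2).} At least $2^{n-2-p}$ elements of $V$ are central, and $0\le\ell\le2gn$. We can therefore fix an integer $N=\lceil2^{n-C\log^3n}\rceil$, not depending on the competitor, such that some $N$ central elements of $V$ have their lengths in one unit interval.

Let $\|\cdot\|$ denote distance to the nearest integer, and put $\eta=2^{-N/2}$. We restrict attention to those $t$ for which $\ell$ is one-to-one and
\begin{equation}\label{eq:dioph}
\|j\ell(z')/\ell(z)\|\ge\eta\qquad\text{for }1\le j\le2^n\text{ and all disjoint nonempty }z,z'\in Z.
\end{equation}
To bound the excluded volume, let $t$ be uniform on $\Theta_T$. Fix $j,z,z'$, and condition on all lengths except the pendant length of one leaf in $z'$. Then $j\ell(z')/\ell(z)$ is uniform on an interval of length at least $(g-h)/(2gn)$, so the inequality fails with probability at most $Cn\eta$. The excluded relative volume is thus at most $Cn8^n\eta\le\exp(-2^{n-\log^4n})$.

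Apply Lemma \ref{lem:window} to one of the $N$ central elements, and put $v=\ell(a')$ and $\tilde v=\tilde\ell(a')$. Adding $b_1+\dots+b_J$ to all $N$ elements gives $N$ distinct points within distance one of $x_*$ at which both functions
\[
\psi(x+u)-\psi(x)-\tilde u\qquad\text{and}\qquad\psi(x+v)-\psi(x)-\tilde v
\]
vanish. These functions are analytic for $|x-x_*|\le400U$. By the bound on $\psi'$, they have modulus at most $\alpha_0U$ there. Put
\[
\alpha=\tilde u/u,\qquad\pi(x)=\psi(x)-\psi(x_*)-\alpha(x-x_*),\qquad\varepsilon_1=\alpha_0U2^{-N}.
\]
Then $|\alpha-\alpha_0|\le\alpha_0/8$ and $|\pi'|\le\alpha_0/4$. By (\ref{eq:blaschke}), for complex $x$ with $|x-x_*|\le100U$,
\begin{equation}\label{eq:periods}
|\pi(x+u)-\pi(x)|\le\varepsilon_1,\qquad|\pi(x+v)-\pi(x)-(\tilde v-\alpha v)|\le\varepsilon_1 .
\end{equation}

We show that these two approximate periods make $\pi(x)$ nearly constant. With $\mathrm{pi}$ written as $\tau/2$, so that $\tau$ is the circumference of the unit circle, define
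\[
\gamma_j(\xi)=\frac1u\int_\xi^{\xi+u}\pi(x)e^{-\ii\tau jx/u}\,dx,\qquad\gamma_j=\gamma_j(x_*).
\]
Differentiation gives
\begin{equation}\label{eq:gammader}
\gamma_j'(\xi)=u^{-1}\{\pi(\xi+u)-\pi(\xi)\}e^{-\ii\tau j\xi/u}.
\end{equation}
Let $j\ne0$. Since $v\le2u$, (\ref{eq:periods}) and (\ref{eq:gammader}) give $|\gamma_j(x_*+v)-\gamma_j|\le2\varepsilon_1$. A change of variable and the second bound in (\ref{eq:periods}) give $|\gamma_j(x_*+v)-e^{-\ii\tau jv/u}\gamma_j|\le\varepsilon_1$. Now use $|1-e^{\ii\tau\theta}|\ge4\|\theta\|$ and (\ref{eq:dioph}) with $z=a$ and $z'=a'$. We obtain
\[
|\gamma_j|\le\varepsilon_1/\eta,\qquad1\le|j|\le2^n.
\]
For larger $|j|$, integrate (\ref{eq:gammader}) vertically from $x_*$ to $x_*-\ii u\,{\rm sign}(j)$. At distance $s$ along this segment the exponential has modulus $e^{-\tau|j|s/u}$. Hence
\[
|\gamma_j|\le\varepsilon_1/|j|+\alpha_0Ue^{-\tau|j|}.
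\]
Since $N\le2^n$, Parseval's identity yields
\[
\frac1u\int_{x_*}^{x_*+u}|\pi(x)-\gamma_0|^2\,dx\le C(\alpha_0U)^2\,2^{n-N}.
\]

Write $\alpha_0U\theta_0$ for the maximum of $|\pi(x)-\gamma_0|$ on $[x_*,x_*+u]$. The bound $|\pi'|\le\alpha_0/4$ shows that $\theta_0\le1/2$. It also shows that $|\pi(x)-\gamma_0|\ge\alpha_0U\theta_0/2$ on a subinterval of length $U\theta_0$. Therefore $\theta_0^3\le C2^{n-N}$. The first bound in (\ref{eq:periods}) extends this estimate to give
\[
|\pi(x)-\gamma_0|\le C\alpha U2^{(n-N)/3}\qquad\text{for real }|x-x_*|\le2U.
\]
Lemma \ref{lem:edges} now gives $d(t)\le CnU2^{(n-N)/3}$, which is at most $\exp(-2^{n-\log^4n})$ for large $n$. \hfill$\Box$

\subsection{Proofs of Propositions \ref{prop:all} and \ref{prop:gen}}

Let $e$ be an internal edge of $T$, and let $e_1,\dots,e_4$ be the adjacent edges, with $e_1,e_2$ at one end. Form $\tilde T\ne T$ by exchanging the subtrees attached through $e_2$ and $e_3$, keeping all lengths. This replaces the character $\chi_e=\chi_{e_1}\chi_{e_2}$ by $\chi_{e_1}\chi_{e_3}$ and leaves the others unchanged. Hence $|\tilde\ell-\ell|\le t_e$. Both functions vanish at the empty set and lie in $[h,2gn]$ elsewhere. By (\ref{eq:moments}), it suffices to apply Lemma \ref{lem:interp} to the distinct pairs among $(\ell(z),\tilde\ell(z))$, $z\in Z$.

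For Proposition \ref{prop:all}, fix four constants in $[h,g]$ whose sixteen subset sums are distinct modulo $g$. Use them as the lengths of $e_1,\dots,e_4$, put $t_e=f$, and give all other edges length $g$. The pair $(\ell(z),\tilde\ell(z))$ is determined by the four signs $\chi_{e_i}(z)$ and by the number of the other edges, excluding $e$, at which the character equals $-1$. There are thus at most $N=32n$ distinct pairs. For $f$ below a fixed constant, their second coordinates are separated by a constant $\eta>0$. Lemma \ref{lem:interp} applies when $f\le\exp(-Cn\log n)$.

For Proposition \ref{prop:gen}, let $e$ be the short edge, and take the pendant lengths independent and uniform on $[h,g]$. For $z\ne z'$, the difference $\ell(z)-\ell(z')$ contains some pendant length with coefficient $\pm1$. Therefore
\[
P\{|\ell(z)-\ell(z')|<2\eta\}\le4\eta/(g-h).
\]
Take $\eta=c8^{-n}$ with $c$ small. By a union bound, all values of $\ell$ are separated by $2\eta$ with probability at least $1/2$. If $t_e\le\eta/2$, the values of $\tilde\ell$ are then separated by $\eta$. Lemma \ref{lem:interp} with $N=2^{n-1}$ applies when $t_e\le\exp(-Cn2^n)$. \hfill$\Box$

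\medskip
For Kimura's model with distinct $q_\gamma$, the function $\lambda$ is one-to-one on $G$. The $4^{n-1}$ numbers $\sum_et_e\lambda(z_e)$ replace the values of $\ell$. The difference of any two of them contains a pendant length with coefficient bounded away from zero, and the exchange of subtrees moves each of them by at most $Ct_e$. The last argument therefore applies with $\eta=c32^{-n}$ and $N=4^{n-1}$. This gives the bound $\exp(-Cn4^n)$ stated in Section \ref{sec:taxa}.

\begin{thebibliography}{99}

\bibitem[Allman et~al.(2008)]{AAR}
Allman, E. S., An\'e, C. and Rhodes, J. A. (2008). Identifiability of a Markovian model of molecular evolution with gamma-distributed rates. {\em Adv. Appl. Probab.} {\bf 40}, 229--249.

\bibitem[Bryant and Lagergren(2006)]{BryantLagergren}
Bryant, D. and Lagergren, J. (2006). Compatibility of unrooted phylogenetic trees is FPT. {\em Theoret. Comput. Sci.} {\bf 351}, 296--302.

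\bibitem[Chai and Housworth(2011)]{ChaiHousworth}
Chai, J. and Housworth, E. A. (2011). On Rogers' proof of identifiability for the GTR+$\Gamma$+I model. {\em Syst. Biol.} {\bf 60}, 713--718.

\bibitem[Erd\H{o}s and P\'osa(1965)]{ErdosPosa}
Erd\H{o}s, P. and P\'osa, L. (1965). On independent circuits contained in a graph. {\em Canad. J. Math.} {\bf 17}, 347--352.

\bibitem[Evans and Warnow(2004)]{EvansWarnow}
Evans, S. N. and Warnow, T. (2004). Unidentifiable divergence times in rates-across-sites models. {\em IEEE/ACM Trans. Comput. Biol. Bioinform.} {\bf 1}, 130--134.

\bibitem[Hendy and Penny(1989)]{HendyPenny}
Hendy, M. D. and Penny, D. (1989). A framework for the quantitative study of evolutionary trees. {\em Syst. Zool.} {\bf 38}, 297--309.

\bibitem[Kagy and Sullivant(2025)]{KagySullivant}
Kagy, B. and Sullivant, S. (2025). Identifiability of large phylogenetic mixtures for many phylogenetic model structures. arXiv:2508.05832.

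\bibitem[Lake(1987)]{Lake}
Lake, J. A. (1987). A rate-independent technique for analysis of nucleic acid sequences: evolutionary parsimony. {\em Mol. Biol. Evol.} {\bf 4}, 167--191.

\bibitem[Mossel and Roch(2013)]{MosselRoch}
Mossel, E. and Roch, S. (2013). Identifiability and inference of non-parametric rates-across-sites models on large-scale phylogenies. {\em J. Math. Biol.} {\bf 67}, 767--797.

\bibitem[Rhodes and Sullivant(2012)]{RhodesSullivant}
Rhodes, J. A. and Sullivant, S. (2012). Identifiability of large phylogenetic mixture models. {\em Bull. Math. Biol.} {\bf 74}, 212--231.

\bibitem[Steel and Sz\'ekely(2007)]{SteelSzekely}
Steel, M. A. and Sz\'ekely, L. A. (2007). Teasing apart two trees. {\em Combin. Probab. Comput.} {\bf 16}, 903--922.

\bibitem[Steel et~al.(1994)]{SSH}
Steel, M. A., Sz\'ekely, L. A. and Hendy, M. D. (1994). Reconstructing trees when sequence sites evolve at variable rates. {\em J. Comput. Biol.} {\bf 1}, 153--163.

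\bibitem[\v{S}tefankovi\v{c} and Vigoda(2007)]{StefankovicVigoda}
\v{S}tefankovi\v{c}, D. and Vigoda, E. (2007). Phylogeny of mixture models: robustness of maximum likelihood and non-identifiable distributions. {\em J. Comput. Biol.} {\bf 14}, 156--189.

\bibitem[Wu and Susko(2010)]{WuSusko}
Wu, J. and Susko, E. (2010). Rate-variation need not defeat phylogenetic inference through pairwise sequence comparisons. {\em J. Theoret. Biol.} {\bf 263}, 587--589.

\end{thebibliography}

\end{document}
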